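\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\MSL}{MSL}
\DeclareMathOperator{\MSU}{MSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Mbar}{\overline{\MSL}{}^{*}}

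\title{$\SL$-cobordism and Calabi--Yau flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Levine, Yang and Zhao on the geometric part of the $\eta$-completion of $\MSL$ and on the restriction of Krichever's elliptic genus to it, over any perfect field. An explicit left inverse of the map $\MSL\to\MGL$ on coefficients takes the place of the motivic Adams spectral sequence, and the ring structure follows from one congruence between Chern numbers. We show that flops between Calabi--Yau varieties suffice to generate the kernel of the genus, and we correct the description of its image at the prime $3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Totaro \cite[Theorem 6.1]{To} proved that, after inverting $2$, the kernel of the elliptic genus of Krichever \cite{Kr} and H\"ohn \cite{Ho} on the $\SU$-bordism ring is generated by $\SU$-flops, and that its image is a polynomial ring in three variables. The argument starts from Novikov's computation of $\MSU_*[1/2]$ \cite{No}. Levine, Yang and Zhao treated varieties over a perfect field, first with rational coefficients \cite{LYZ1} and then with only $2$ and the characteristic inverted \cite{LYZ2}. For the second step they need the coefficient ring of $\MSL$. They obtain it from the structure of the motivic cohomology of $\MSL$ over the Steenrod algebra, the motivic Adams spectral sequence, and a convergence theorem for the latter.

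Much more is now known about $\MSL$. Nandy \cite{Na} identified $\MGL$ with $\MSL\wedge\Sigma^{-2,-1}\PP^\infty$. Zolotarev \cite{Zo} determined the geometric part of $\MSL$ away from the characteristic, including its $2$-torsion; see \cite{NZ} for characteristic $2$ and \cite{NRZ} for the slices. This gives a second proof of the polynomiality theorem of \cite{LYZ2}. It passes through a motivic $c_1$-spherical cobordism spectrum and its Conner--Floyd homology, and it imports the ring structure from $\MSU_*$ by Betti realization and base change along discrete valuation rings.

The purpose of this paper is to show that the theorems of \cite{LYZ2} on $\MSL$ and on the elliptic genus need none of these tools. We use no spectral sequence, no auxiliary cobordism spectrum, no realization functor, and no information about $\MSU_*$.

\subsection{Main theorems}
Fix a perfect field $k$ of exponential characteristic $p$, and put $R=\Z[1/2p]$. For a motivic spectrum $\sE$ we write $\sE^{-n}=\pi_{2n,n}\sE$. Let $\MSL^{div*}$ be the largest subgroup of $(\MSL^\wedge_\eta)^*[1/2p]$ that is $l$-divisible for every prime $l\nmid 2p$, and set
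\[
\Mbar=(\MSL^\wedge_\eta)^*[1/2p]\big/\MSL^{div*}.
\]
By Theorem~\ref{thm:B} below, this is a subring of $\MGL^*[1/2p]$. It contains the class of every \emph{Calabi--Yau variety}, by which we mean a smooth projective $k$-scheme with trivial canonical bundle.

Let $\phi\colon\MGL^*[1/2p]\to R[a_1,a_2,a_3,a_4]$, $\deg a_i=-i$, be Krichever's elliptic genus (see \S\ref{subsec:previous}), and let $\overline\phi$ be its restriction to $\Mbar$. Differences of flops generate an ideal $\calI_{fl}$ of $\MGL^*[1/2p]$, and as in \cite{LYZ2} we put $\calI^{\SL}_{fl}=\Mbar\cap\calI_{fl}$. Let $\calI^{CY}_{fl}\subseteq\calI^{\SL}_{fl}$ be the ideal of $\Mbar$ generated by the classes $[X_1]-[X_2]$ with $X_1$, $X_2$ Calabi--Yau varieties related by a flop.

\begin{thm}\label{thm:A}
We have $\ker\overline\phi=\calI^{\SL}_{fl}=\calI^{CY}_{fl}$. The image of $\overline\phi$ is the polynomial ring $R[3a_2,\,a_3,\,a_4-6a_2^2]$.
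\end{thm}

\begin{remark}\label{rem:correction}
In \cite[\S1.2]{LYZ2} the image is given as $R[3a_2,a_3,a_4]$. This is the same ring if $p=3$, or after inverting $3$, and in general it becomes correct if $a_4$ is replaced by the coordinate $a_4-6a_2^2$. As printed it is false for $p\ne3$; a counterexample is in Remark~\ref{rem:counter}. The ring in Theorem~\ref{thm:A} is the one generated by the values $24a_2$, $a_3$, $6a_2^2-a_4$ listed in \cite[\S7.2]{LYZ2}, and it agrees with \cite[\S3]{To}.
\end{remark}

Write $s_n$ for the $n$-th power sum of the Chern roots, and $f[x]$ for the Chern number of a cobordism class $x$ given by a polynomial $f$ in the Chern classes. For $n\ge2$ let
\[
\mu_n=\begin{cases} l&\text{if $n$ or $n+1$ is a power of an odd prime $l$,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:B}
\begin{enumerate}
\item $\Mbar$ is a polynomial ring $R[x_2,x_3,\dots]$ with $\deg x_n=-n$.
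\item The map $\MSL\to\MGL$ identifies $\Mbar$ with the subring of $\MGL^*[1/2p]$ on which all Chern numbers divisible by $c_1$ vanish.
\item An element $x\in\Mbar$ of degree $-n$, $n\ge 2$, is a polynomial generator if and only if $s_n[x]\in\mu_nR^\times$. If $x$ is the class of a smooth projective $k$-scheme $X$, this holds if and only if $s_n[X]=\pm\mu_n2^ap^b$ for some integers $a,b\ge0$.
\end{enumerate}
\end{thm}

\begin{remark}
We also find that $\MSL^{div*}$ is a $\Q$-vector space. If one inverts $2p$ before completing, the completion is the spectrum $\MSL^+$ of \S\ref{subsec:background}, and Theorem~\ref{thm:retract} shows that no divisible subgroup occurs. This answers a conjecture in \cite{LYZ2}, which was first settled in \cite{Zo,NZ}.
\end{remark}

\subsection{The method of proof}
There are three steps, each with a topological ancestor.

First, passing to an anticanonical divisor defines an $\MSL$-linear operation $\partial$ from $\MGL$ to $\MSL$, and $y\mapsto\frac12\partial([\PP^1]y)$ inverts the forgetful map. In topology, the operation and the identity $\partial(\mathbb{CP}^1\times M)=2M$ for an $\SU$-manifold $M$ go back to Conner and Floyd \cite{CF}; see \cite[Ch.~X]{St} and \cite{CP}. A motivic form of the operation appears in \cite{Zo}. Our observation is that $\partial[\PP^1]$ comes from the sphere spectrum, so that Morel's theorem is all one needs to use the identity in the motivic setting.

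Second, we recognize polynomial generators by the congruence $s_q^l\equiv c_1^{lq}\pmod{l^2}$, for $q$ a power of $l$. This is a variant of the use of the partition $(q,\dots,q)$ in \cite{No,St,LYZ2}.

Third, we construct the generators of dimension at least $5$ from flops between Calabi--Yau varieties, so that a single computation serves for both theorems. Detecting generators among flops by $s_n$, and the binomial coefficients that arise, are due to Totaro \cite[\S6]{To}. Anticanonical hypersurfaces were used as generators in \cite{St,LLP,LYZ2}.

The results we quote are the foundational facts in \S\ref{sec:prelim}, the invariance of $\phi$ under flops \cite{LYZ1}, and, for one case of the last sentence of Theorem~\ref{thm:B}, a theorem of Merkurjev. We use no result of \cite{LYZ2}. The convergence theorem for the Adams spectral sequence proved there plays no role, and we do not reprove it.

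\subsection*{Organization of the paper}
After the preliminaries of \S\ref{sec:prelim}, we compare $\MSL$ with $\MGL$ in \S\ref{sec:compare}. The criterion for polynomial generators is proved in \S\ref{sec:poly}. In \S\ref{sec:CY} we construct the generators and deduce Theorem~\ref{thm:B}. Theorem~\ref{thm:A} follows in \S\ref{sec:ell}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on motivic homotopy theory}\label{subsec:background}
Let $\bS\in\SH(k)$ be the sphere spectrum. By Morel \cite[\S6]{Mo1}, \cite{Mo2}, there is an element $[-1]\in\pi_{-1,-1}\bS$ such that $h=2+\eta[-1]$ satisfies $\eta h=0$ and the switch map of $\PP^1\wedge\PP^1$ is $h-1$; moreover $\pi_{0,0}\bS=\Z\oplus\eta\cdot\pi_{-1,-1}\bS$. Thus $h/2$ is an idempotent, and it splits every spectrum as
\[
\sE[1/2p]=\sE^+\oplus\sE^-,
\]
with $h=2$ on $\sE^+$ and $h=0$ on $\sE^-$. On $\sE^+$ the map $\eta$ is zero, and on $\sE^-$ it is invertible. Also
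\begin{equation}\label{eq:Morel}
\pi_{0,0}\bS^+=R.
\end{equation}
The switch map is the identity on plus parts, so reordering $\PP^1$-suspensions introduces no signs there. Since $\eta$ is zero on $\MGL$ \cite[Theorem 3.8]{Hoy}, we have $\MGL^\wedge_\eta=\MGL$ and $\MGL^-=0$.

\subsection{$\MGL$ and $\MSL$}\label{subsec:Thom}
Let $\iota\colon\MSL\to\MGL$ be the forgetful ring map. For a vector bundle $V$ of rank $r$ on a smooth quasi-projective scheme $U$, put $U^V=\Sigma^{-2r,-r}\Sigma^\infty\Th(V)$. There is a Thom class $t_V\colon U^V\to\MGL$. A trivialization of $\det V$ gives a Thom class $t^{\SL}_V\colon U^V\to\MSL$ with $\iota\circ t_V^{\SL}=t_V$. Both kinds of Thom classes are natural under pull-backs and isomorphisms, are multiplicative for direct sums, and for the standard trivial bundle are the composite of $\Sigma^\infty U_+\to\bS$ with the unit \cite{PPR}, \cite[Theorem 5.5]{PW}.

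By construction, $\MGL$ is the filtered colimit of the spectra $U^V$, with $V$ the tautological bundle on a Grassmannian $U$. The transition maps come from pull-back and from $V\mapsto V\oplus\sO$, and the maps to the colimit are the $t_V$. The same holds for $\MSL$, with $U$ the $\mathbb G_m$-torsor of trivializations of $\det V$ over a Grassmannian. As $\bS$ is compact, every element of $\pi_{2n,n}\MGL^+$ has the form $t_V\circ\alpha$, and every element of $\pi_{2n,n}\MSL^+$ has the form $t_V^{\SL}\circ\alpha$, with $\alpha\in\pi_{2n,n}(U^V)^+$.

\subsection{Chern numbers}\label{subsec:Chern}
From now on we grade by dimension, and write $L=\bigoplus_n L_n$ with $L_n=\pi_{2n,n}\MGL^+=\MGL^{-n}[1/2p]$. Let $t_V^H$ be the Thom class in motivic cohomology. For $\alpha\in\pi_{2n,n}(U^V)^+$ and $\theta\in\CH^n(U)$, put $\langle\theta,\alpha\rangle=(\theta\cup t^H_V)\circ\alpha\in H^{0,0}(k,R)=R$. If $f\in\Z[c_1,c_2,\dots]$ has degree $n$, the Chern number of $y=t_V\circ\alpha$ is
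\[
f[y]=\langle f(-V),\alpha\rangle .
\]
It depends only on $y$. The pairing is multiplicative for external products, so the Chern numbers of a product are given by the Whitney formula. In particular, $s_n$ vanishes on decomposable elements.

Let $X$ be smooth and projective of dimension $n$. Choose a Jouanolou cover $U\to X$ and a bundle $V$ on $U$ with $T_X\oplus V$ trivial. Atiyah duality gives $\alpha_X\in\pi_{2n,n}U^V$ with $\langle\theta,\alpha_X\rangle=\deg_k\theta$ for $\theta\in\CH^n(U)=\CH^n(X)$; see \cite{De,Hoy6}. The class of $X$ is $[X]=t_V\circ\alpha_X$, so $f[X]=\deg_kf(T_X)$.

By the Hopkins--Morel--Hoyois theorem \cite{Hoy,Sp}, $L$ is the Lazard ring tensored with $R$. Together with the classical structure of that ring \cite[Part II, \S\S7--10]{Ad}, this gives the following.

\begin{theorem}\label{thm:Laz}
\begin{enumerate}
\item $L=R[y_1,y_2,\dots]$ with $y_n\in L_n$. Here $s_n[y_n]=l$ if $n+1$ is a power of a prime $l$, and $s_n[y_n]=1$ otherwise.
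\item The Chern monomials of degree $n$ form a basis of the dual of $L_n\otimes\Q$. In particular, an element of $L$ is determined by its Chern numbers.
\end{enumerate}
\end{theorem}

Over any localization of $R$, we may therefore replace $y_n$ by any element of degree $n$ whose number $s_n$ is the same up to a unit.

\section{The comparison of $\MSL$ with $\MGL$}\label{sec:compare}

Let $S\subset L$ be the graded $R$-submodule on which all Chern numbers divisible by $c_1$ vanish. It is a subring by the Whitney formula. The main result of this section is the following.

\begin{theorem}\label{thm:retract}
The map $\iota\colon\pi_{2*,*}\MSL^+\to L$ is injective, with image $S$.
\end{theorem}

\subsection{The operation $\partial$}
In this subsection all spectra are replaced by their plus parts. For a bundle $V$ on $U$, the bundle $V^\sharp=(\det V)^{-1}\oplus V$ has a canonically trivial determinant. The inclusion $V\subset V^\sharp$ induces a map $z_V$ of Thom spectra, and we define $\partial_V$ as the composite
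\[
U^V\xrightarrow{\ z_V\ }\Sigma^{2,1}U^{V^\sharp}\xrightarrow{\ t^{\SL}_{V^\sharp}\ }\Sigma^{2,1}\MSL .
\]
It is natural in $(U,V)$. If $W$ is a bundle with trivialized determinant on another scheme, then $(V\boxplus W)^\sharp=V^\sharp\boxplus W$, compatibly with the trivializations. Hence
\begin{equation}\label{eq:linear}
\partial_{V\boxplus W}=\partial_V\cdot t^{\SL}_W .
\end{equation}
Taking $W=\sO$, we see that the $\partial_V$ are compatible with the transition maps of \S\ref{subsec:Thom}. They therefore define an $R$-linear map
\[
\partial\colon L_{n+1}\to\pi_{2n,n}\MSL^+,\qquad\partial(t_V\circ\alpha)=\partial_V\circ\alpha .
\]
This formula holds for every $(U,V)$, because on a Jouanolou cover of $U$ the bundle $V$ is pulled back from a Grassmannian.

For $f\in\Z[c_1,c_2,\dots]$ of degree $n$, let $f^\flat$ be the polynomial of degree $n+1$ such that $f^\flat(\tau)=c_1(\tau)\,f(\tau-\det\tau)$ for all virtual bundles $\tau$.

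\begin{lemma}\label{lem:partial}
Let $y\in L$ and $x\in\pi_{2*,*}\MSL^+$. Then
\begin{enumerate}
\item $\partial(y\cdot\iota x)=\partial(y)\cdot x$;
\item $f[\iota\partial y]=f^\flat[y]$;
\item $\partial[\PP^1]=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=t_V\circ\alpha$ and $x=t^{\SL}_W\circ\beta$. Then $y\cdot\iota x=t_{V\boxplus W}\circ(\alpha\wedge\beta)$, and (1) follows from \eqref{eq:linear}.

For (2), put $\tau=-V$, so that $-V^\sharp=\tau-\det\tau$. The zero section of a line bundle pulls its Thom class back to its first Chern class, so $z_V^*t^H_{V^\sharp}=c_1(\tau)\cup t^H_V$. Since $\iota\partial y=t_{V^\sharp}\circ z_V\circ\alpha$, we get $f[\iota\partial y]=\langle c_1(\tau)f(\tau-\det\tau),\alpha\rangle=f^\flat[y]$.

For (3), write $[\PP^1]=t_V\circ\alpha_{\PP^1}$ with $T_{\PP^1}\oplus V$ trivial. Then $(\det V)^{-1}\cong T_{\PP^1}$, so $V^\sharp$ is trivial. After rescaling one basis vector, the trivialization of $V^\sharp$ induces the given trivialization of its determinant. Hence $t^{\SL}_{V^\sharp}$ factors through the unit $\bS\to\MSL$, and by \eqref{eq:Morel} we have $\partial[\PP^1]=m\cdot1$ for some $m\in R$. Applying (2) with $f=1$ gives $m=c_1[\PP^1]=2$.
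\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
A bundle with trivial determinant has $c_1=0$, so the image of $\iota$ lies in $S$. By Lemma~\ref{lem:partial}(1) and (3), $\partial([\PP^1]\cdot\iota x)=2x$. Thus $\iota$ is injective.

Now let $y=t_V\circ\alpha\in S_n$ and $\tau=-V$, and let $f$ have degree $n$. By Lemma~\ref{lem:partial}(2),
\[
f\bigl[\iota\partial([\PP^1]y)\bigr]=\bigl\langle f^\flat(\sO(2)+\tau),\,\alpha_{\PP^1}\wedge\alpha\bigr\rangle .
\]
Expand $f^\flat(\sO(2)+\tau)$ in the class $\epsilon$ of a point of $\PP^1$ and the Chern classes of $\tau$. The terms divisible by $c_1(\tau)$ contribute nothing, since $y\in S$. Setting $c_1(\tau)=0$ leaves $2\epsilon f(\tau)$, which contributes $2f[y]$. Theorem~\ref{thm:Laz}(2) now gives $y=\iota\bigl(\tfrac12\partial([\PP^1]y)\bigr)$.
\end{proof}

\subsection{The $\eta$-completion}

\begin{prop}\label{prop:completion}
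The group $\MSL^{div*}$ is a $\Q$-vector space, and $\MSL^\wedge_\eta\to\MGL^\wedge_\eta=\MGL$ induces a ring isomorphism $\Mbar\cong S$.
\end{prop}

\begin{proof}
Put $\sE=\MSL^\wedge_\eta$. The fiber of $\MSL\to\sE$ is the homotopy limit of the tower $(\Sigma^{n,n}\MSL,\eta)$. On it $\eta$ is invertible, so its plus part is zero. Hence $\sE^+=\MSL^+$.

Let $l\nmid2p$ be a prime. Then $2p$ is invertible on $\MSL/l$, so $\MSL/l=(\MSL/l)^+\oplus(\MSL/l)^-$. Completion at $\eta$ preserves the first summand and kills the second. Thus $\sE/l=(\MSL/l)^\wedge_\eta=(\MSL/l)^+$, and so $\sE^-/l=0$. It follows that $\pi_{2*,*}\sE^-$ is a $\Q$-vector space.

By Theorem~\ref{thm:retract}, $\sE^*[1/2p]=S\oplus\pi_{2*,*}\sE^-$. The submodule $S$ of the free $R$-module $L$ has no nonzero $l$-divisible subgroup, so $\MSL^{div*}=\pi_{2*,*}\sE^-$. The map to $L$ kills this summand, as $\MGL^-=0$, and is the inclusion on $S$.
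\end{proof}

\section{Polynomial generators}\label{sec:poly}

\begin{prop}\label{prop:poly}
Suppose that for each $n\ge2$ we are given $x_n\in S_n$ with $s_n[x_n]\in\mu_nR^\times$. Then the $x_n$ are algebraically independent, and $S=R[x_2,x_3,\dots]$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:Laz}(1), $L\otimes\Q=\Q[y_1,x_2,x_3,\dots]$. So $P=R[x_2,x_3,\dots]\subseteq S$ is a polynomial ring. The rank of $P_n$ is the number of partitions of $n$ with no part equal to $1$, and by Theorem~\ref{thm:Laz}(2) this is also the rank of $S_n$. Hence $S/P$ is torsion. It suffices to show, for each prime $l\nmid2p$, that the $x_n$ remain algebraically independent in $L/l$. Indeed, then $P\cap lL=lP$, so that $L/P$ is torsion free.

Localize at $l$. If $n\notin\{1,l,l^2,\dots\}$, then $s_n[x_n]$ and $s_n[y_n]$ have the same $l$-adic valuation, and we may take $y_n=x_n$. If $n\in\{1,l,l^2,\dots\}$, then $s_n[y_n]$ is a unit. Fix $q=l^r$ with $r\ge0$, and write
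\[
x_{lq}=a\,y_{lq}+b\,y_q^l+(\text{a linear combination of other monomials in the }y_n).
\]
Applying $s_{lq}$ shows that $a$ has valuation $1$. We claim that $b$ is a unit.

In $\Z[c_1,c_2,\dots]$ we have $s_q\equiv c_1^q\pmod l$, and therefore
\begin{equation}\label{eq:cong}
s_q^l\equiv c_1^{lq}\pmod{l^2},\qquad s_q^l\equiv s_{lq}\pmod l .
\end{equation}
Since $s_q$ is additive in the bundle, the Chern number $s_q^l$ vanishes on a monomial $y_{n_1}\cdots y_{n_t}$ of degree $lq$ unless each $n_i$ has the form $j_iq$. In that case its value is
\[
\frac{l!}{j_1!\cdots j_t!}\ \prod_i s_q^{j_i}[y_{j_iq}] .
\]
For the monomials other than $y_{lq}$ and $y_q^l$, this value is divisible by $l^2$. To see this, note that $1<j_i<l$ for some $i$. So the multinomial coefficient is divisible by $l$. Moreover $y_{j_iq}=x_{j_iq}$ lies in $S$, which gives $s_q^{j_i}[y_{j_iq}]\equiv c_1^{j_iq}[x_{j_iq}]=0\pmod l$. As $x_{lq}\in S$, the first congruence in \eqref{eq:cong} now yields
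\[
0\equiv s_q^l[x_{lq}]\equiv a\cdot s_q^l[y_{lq}]+b\cdot l!\cdot(s_q[y_q])^l\pmod{l^2}.
\]
By the second congruence, $s_q^l[y_{lq}]$ is a unit. So the first term on the right has valuation exactly $1$, and the claim follows.

Let $\Lambda_r\subset L/l$ be the $\F_l$-algebra generated by all the $y_n$ except $y_{l^r},y_{l^{r+1}},\dots$. Thus $\Lambda_0$ is the polynomial ring on the $x_n$ with $n$ not a power of $l$. Since $l\mid a$ and $l\nmid b$, the reduction of $x_{l^{r+1}}$ lies in $\Lambda_{r+1}=\Lambda_r[y_{l^r}]$ and has positive degree in $y_{l^r}$. It is therefore transcendental over $\Lambda_r$, which contains $\Lambda_0$ and $x_l,\dots,x_{l^r}$. This proves the required independence.
\end{proof}

\section{The classes of Calabi--Yau varieties}\label{sec:CY}

We write $\PP(V)$ for the bundle of lines in $V$. Following \cite[\S4]{LYZ1}, smooth projective $n$-folds $X_1$, $X_2$ are \emph{related by a flop} if there are birational morphisms $\pi_i\colon X_i\to Y$ as follows. The variety $Y$ is projective, its singular locus $Z$ is smooth, and $\pi_i$ is an isomorphism away from $Z$. For two bundles $A$, $B$ of equal rank on $Z$, the exceptional loci are $\PP(A)$ and $\PP(B)$, with normal bundles $\sO(-1)\otimes B$ and $A\otimes\sO(-1)$, and they have a common blow-up $\widetilde X$. In this section we prove the following.

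\begin{prop}\label{prop:gens}
For every $n\ge2$ there is an $x_n\in S_n$ with $s_n[x_n]\in\mu_nR^\times$. For $n\ge5$ it can be taken to be an $R$-linear combination of differences of Calabi--Yau varieties related by flops.
\end{prop}

We shall choose divisors by Bertini's theorem. If $k$ is finite, the union of its extensions of $2$-power degree is infinite, so the desired divisor exists over one of these extensions. We then regard it as a $k$-scheme. This multiplies its Chern numbers by a power of $2$, which is a unit in $R$, and we divide its class by this unit without further mention.

A smooth anticanonical divisor $X'$ in a smooth projective $(n+1)$-fold $W$ is Calabi--Yau, so $[X']\in S_n$. The normal bundle sequence gives
\begin{equation}\label{eq:adj}
s_n[X']=(c_1s_n-c_1^{n+1})[W].
\end{equation}

\subsection{Dimensions $2$, $3$ and $4$}\label{subsec:low}
Let $x_2,x_3,x_4$ be the classes of smooth anticanonical divisors in $(\PP^1)^3$, $(\PP^1)^4$ and $\PP^1\times\PP^1\times\PP^3$. In each case $s_n(T_W)=0$, because all factors of $W$ have dimension less than $n$. By \eqref{eq:adj},
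\begin{equation}\label{eq:low}
s_2[x_2]=-2^4\cdot3,\qquad s_3[x_3]=-2^7\cdot3,\qquad s_4[x_4]=-2^{10}\cdot5 .
\end{equation}
As $(\mu_2,\mu_3,\mu_4)=(3,3,5)$, these classes have the required property.

\subsection{A family of flops}
Fix $n\ge5$, and put $e_i=(-1)^i\binom{n-1}{i}$. For a quadruple $I=(i_1,i_2,j_1,j_2)$ of non-negative integers with sum $n-3$, let
\[
\nu(I)=e_{i_1}+e_{i_2}+(-1)^n(e_{j_1}+e_{j_2}).
\]

\begin{lemma}\label{lem:flop}
There are Calabi--Yau $n$-folds $X_1'$ and $X_2'$, related by a flop, such that $s_n[X_1']-s_n[X_2']=\pm2\nu(I)$.
\end{lemma}

\begin{proof}
Let $Z=\PP^{i_1}\times\PP^{i_2}\times\PP^{j_1}\times\PP^{j_2}$, with hyperplane classes $\xi_1,\xi_2,\lambda_1,\lambda_2$. Put $A=\sO(-\xi_1)\oplus\sO(-\xi_2)$ and $B=\sO(-\lambda_1)\oplus\sO(-\lambda_2)$. Let $Y\subset\PP(A\otimes B\oplus\sO)$ consist of the points $[m:t]$ for which the tensor $m$ has rank at most one. This is a bundle of quadric cones, whose vertices $[0:1]$ form a copy of $Z$. The inclusions $\sO(-1)\subset A$ and $\sO(-1)\subset B$ define maps to $Y$ from
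\[
X_1=\PP_{\PP(A)}\bigl(\sO(-1)\otimes B\oplus\sO\bigr)\quad\text{and}\quad X_2=\PP_{\PP(B)}\bigl(A\otimes\sO(-1)\oplus\sO\bigr).
\]
These are the two small resolutions $\pi_i$ of $Y$, and they form a flop.

Let $u=c_1(\sO_{\PP(A)}(1))$ and $v=c_1(\sO_Y(1))$. By the Euler sequences, the stable Chern roots of $T_{X_1}$ are those of $T_Z$ together with
\begin{equation}\label{eq:roots}
u-\xi_1,\quad u-\xi_2,\quad v,\quad w_1=v-u-\lambda_1,\quad w_2=v-u-\lambda_2 .
\end{equation}
Adding them, and arguing in the same way for $X_2$, we find
\[
\omega_{X_i}^{-1}=\pi_i^*M,\qquad M=\sO_Z(i_1,i_2,j_1,j_2)\otimes\sO_Y(3).
\]
In particular, $c_1^n[X_1]=c_1^n[X_2]$. The dual of $A\otimes B\oplus\sO$ is globally generated, so $\sO_Y(1)$ embeds $Y$ in the product of $Z$ with a projective space. Hence $M$ is very ample.

We next compute $s_n[X_1]$. The roots of $T_Z$ and the first two roots in \eqref{eq:roots} come from $\PP(A)$, which has dimension $n-2$. So $s_n[X_1]=\deg(v^n+w_1^n+w_2^n)$. Recall that on a projective bundle $\PP(V)$, the sum of all powers of $c_1(\sO(1))$ pushes forward to $c(V)^{-1}$. After twisting by a line bundle, $X_1\to\PP(A)$ is the projectivization of a bundle with Chern roots $0$, $\lambda_1-\lambda_2$, $\lambda_1+u$, and with $c_1(\sO(1))=w_1$. So $\sum_mw_1^m$ pushes forward to $(1+\lambda_1-\lambda_2)^{-1}(1+\lambda_1+u)^{-1}$. The push-forward along $\PP(A)\to Z$ sends a power series $g(u)$ to $(g(\xi_1)-g(\xi_2))/(\xi_1-\xi_2)$. Therefore $\deg w_1^n$ is the coefficient of $\xi_1^{i_1}\xi_2^{i_2}\lambda_1^{j_1}\lambda_2^{j_2}$ in
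\[
\frac{-1}{(1+\lambda_1-\lambda_2)(1+\lambda_1+\xi_1)(1+\lambda_1+\xi_2)} .
\]
The coefficient of $\xi_1^{i_1}\xi_2^{i_2}\lambda_2^{j_2}$ is $-(-1)^{i_1+i_2}(1+\lambda_1)^{-(n-j_1)}$, which gives $\deg w_1^n=-(-1)^{i_1+i_2}e_{j_1}$. By symmetry,
\begin{align*}
s_n[X_1]&=\deg_Yv^n-(-1)^{i_1+i_2}(e_{j_1}+e_{j_2}),\\
s_n[X_2]&=\deg_Yv^n-(-1)^{j_1+j_2}(e_{i_1}+e_{i_2}).
\end{align*}
Thus $s_n[X_1]-s_n[X_2]=(-1)^{j_1+j_2}\nu(I)$.

Finally, choose a divisor $Y'\subset Y\times\PP^1$ in the very ample system $|M\boxtimes\sO(2)|$ that meets both $(Y\setminus Z)\times\PP^1$ and $Z\times\PP^1$ transversally. Put $Z'=Y'\cap(Z\times\PP^1)$, and let $X_i'\subset X_i\times\PP^1$ be the preimage of $Y'$. Since $\PP(A)$ and $\PP(B)$ are smooth over $Z$, the divisor $X_i'$ is smooth and transversal to the exceptional locus. It is anticanonical, hence Calabi--Yau. The Cartier divisor $Y'$ is singular exactly along $Z'$. The exceptional loci of $X_i'\to Y'$ are $\PP(A|_{Z'})$ and $\PP(B|_{Z'})$. By transversality, their normal bundles and their blow-ups are obtained by restriction from $X_i\times\PP^1$. So $X_1'$ and $X_2'$ are related by a flop. By \eqref{eq:adj},
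\[
s_n[X_i']=2s_n[X_i]-2(n+1)\,c_1^n[X_i],
\]
and the last term does not depend on $i$.
\end{proof}

\begin{lemma}\label{lem:gcd}
The ideal $G\subseteq R$ generated by the numbers $\nu(I)$ contains $\mu_n$.
\end{lemma}

\begin{proof}
Let $N$ be whichever of $n$ and $n+1$ is odd. Then $\mu_n$ is the greatest common divisor of the $\binom Ni$ with $0<i<N$. Since $n\ge5$, we have $n-3\ge(N-1)/2$. So it is enough to show that $\binom Ni\in G$ for $1\le i\le n-3$. For $i$ in this range, $G$ contains
\[
\delta_i=\nu(i,0,n-3-i,0)-\nu(i-1,1,n-3-i,0)=(-1)^i\binom ni+n .
\]
In particular, it contains $\delta_2=n(n+1)/2$.

If $n$ is odd, then $\nu(n-3,0,0,0)=n(n-3)/2$. Subtracting this from $\delta_2$ gives $2n\in G$. Hence $n\in G$, and $\binom ni=\pm(\delta_i-n)\in G$.

If $n$ is even, then $\nu(n-3,0,0,0)=-(n+1)(n-4)/2$. Adding this to $\delta_2$ gives $2(n+1)\in G$. Hence $n+1\in G$, and $\binom{n+1}i=\pm(\delta_i-\delta_{i-1})\in G$ for $2\le i\le n-3$.
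\end{proof}

Proposition~\ref{prop:gens} follows from \eqref{eq:low} and Lemmas~\ref{lem:flop} and~\ref{lem:gcd}.

\subsection{The coefficient ring}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (2) is Proposition~\ref{prop:completion}, and (1) then follows from Propositions~\ref{prop:poly} and~\ref{prop:gens}. An element $x\in S_n$ has the form $ax_n$ plus decomposables, and it is a polynomial generator exactly when $a\in R^\times$. Since $s_n[x]=a\,s_n[x_n]$, this is the first assertion of (3).

If $x=[X]$, then $s_n[X]$ is an integer. The second assertion is then immediate, except when $\mu_n=p>1$, where we must also check that $p$ divides $s_n[X]$. If $n$ is a power of $p$, then $s_n[X]\equiv c_1^n[X]=0\pmod p$. If $n+1$ is a power of $p$, we use Merkurjev's theorem \cite[Theorem 8.2]{Me} that the Chern numbers of a smooth projective variety over any field are those of an element of the integral Lazard ring. On that ring $s_n$ is divisible by $p$.
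\end{proof}

\section{The elliptic genus on $\SL$-cobordism}\label{sec:ell}

\subsection{Summary of previous work}\label{subsec:previous}
Let $\sigma$, $\zeta$, $\wp$ be the Weierstrass functions of a variable lattice. As in \cite[\S3.1]{LYZ1} and \cite[\S7.1]{LYZ2}, the genus $\phi$ is the one whose characteristic series is given by the Baker--Akhiezer function:
\[
Q(t)=t\,\frac{\sigma(z-t)}{\sigma(t)\sigma(z)}\,e^{(\zeta(z)+a_1)t},\qquad a_2=\wp(z),\quad a_3=\wp'(z),\quad a_4=g_2/2 .
\]
(In \cite{LYZ1} the variables are rescaled by powers of $2\pi i$.) The $a_i$ are algebraically independent. If $\log Q(t)=\sum_j\gamma_jt^j$, then $\phi(y)$ is obtained by evaluating $\exp(\sum_j\gamma_js_j)$ on $y$. We need one property of this genus, due to Totaro \cite[Theorem 4.1]{To} for classical flops over $\mathbb C$.

\begin{theorem}[{\cite[\S4]{LYZ1}}]\label{thm:inv}
If smooth projective varieties $X_1$ and $X_2$ over a perfect field are related by a flop, then $\phi([X_1])=\phi([X_2])$.
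\end{theorem}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{lemma}\label{lem:values}
The classes of \S\ref{subsec:low} satisfy
\[
\phi(x_2)=24a_2,\qquad\phi(x_3)=-64a_3,\qquad\phi(x_4)=1824a_2^2-256a_4 .
\]
\end{lemma}

\begin{proof}
We have $\log(\sigma(t)/t)=-g_2t^4/240+\cdots$, $(\log\sigma)'=\zeta$, $\zeta'=-\wp$ and $\wp''=6\wp^2-g_2/2$. Taylor's formula gives
\[
\log Q(t)=a_1t-\frac{a_2}2t^2+\frac{a_3}6t^3+\Bigl(\frac{a_4}{20}-\frac{a_2^2}4\Bigr)t^4+\cdots .
\]
Modulo $c_1$ we have $s_2=-2c_2$ and $s_4=2c_2^2-4c_4$. So on $S_2$, $S_3$ and $S_4$ the genus is
\[
-\frac{a_2}2s_2,\qquad\frac{a_3}6s_3,\qquad\frac{a_4}{20}s_4+a_2^2c_4,
\]
respectively. In view of \eqref{eq:low}, it remains to find $c_4[x_4]$. An anticanonical divisor in $W=\PP^1\times\PP^1\times\PP^3$ has $\chi(\sO)=\chi(\sO_W)-\chi(\omega_W)=2$. Riemann--Roch therefore gives $(3c_2^2-c_4)[x_4]=1440$. Together with $(2c_2^2-4c_4)[x_4]=-5120$, this yields $c_2^2[x_4]=1088$ and $c_4[x_4]=1824$.
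\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:completion}, \ref{prop:poly} and~\ref{prop:gens}, we have $\Mbar=R[x_2,x_3,\dots]$ with $x_n\in\calI^{CY}_{fl}$ for $n\ge5$. With Theorem~\ref{thm:inv}, this gives
\[
(x_5,x_6,\dots)\subseteq\calI^{CY}_{fl}\subseteq\calI^{\SL}_{fl}\subseteq\ker\overline\phi .
\]
By Lemma~\ref{lem:values}, $\overline\phi$ is injective on $R[x_2,x_3,x_4]$. Hence all these inclusions are equalities, and the image of $\overline\phi$ is generated by $\phi(x_2)$, $\phi(x_3)$, $\phi(x_4)$. Since
\[
\phi(x_4)=32\,(3a_2)^2-256\,(a_4-6a_2^2),
\]
the image is $R[3a_2,a_3,a_4-6a_2^2]$.
\end{proof}

\begin{remark}\label{rem:counter}
The part of $R[3a_2,a_3,a_4]$ of degree $-4$ is spanned by $9a_2^2$ and $a_4$. Since $1824=2^5\cdot3\cdot19$, for $p\ne3$ it does not contain the genus of a smooth hypersurface of multidegree $(2,2,4)$ in $\PP^1\times\PP^1\times\PP^3$. So the correction in Remark~\ref{rem:correction} is necessary.
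\end{remark}

\end{document}
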